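\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title[Generically smooth morphisms and the affine plane]
{A sheaf of generically smooth morphisms and characterisation of the affine plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choudhury and Roy that $\A^2$ is the only
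$\A^1$-contractible smooth affine surface in characteristic zero. Their induction
on ghost homotopies is replaced by one explicit quotient sheaf of the surface.
The proof works over every perfect field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two classical ways to recognise the affine plane among smooth surfaces.
Ramanujam's criterion \cite{ra} is topological: it asks for contractibility and
simple connectedness at infinity. Miyanishi's criterion \cite{mi} is algebraic: it
asks for a factorial coordinate ring with constant units and a non-trivial
$\mathbb{G}_a$-action. Contractibility alone is not enough, as Ramanujam showed by
an example.

The homotopy theory of Morel and Voevodsky \cite{mv} offers a finer notion of
contractibility. For a field $k$, write $Sm/k$ for the category of smooth separated
$k$-schemes of finite type and $\mathbf{H}(k)$ for the $\A^1$-homotopy category. One
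calls $X\in Sm/k$ \emph{$\A^1$-contractible} if its structure morphism becomes
invertible in $\mathbf{H}(k)$. One calls it \emph{$\A^1$-connected} if the Nisnevich
sheafification $\pi_0^{\A^1}(X)$ of $U\mapsto\Hom_{\mathbf{H}(k)}(U,X)$ is a point.
The first property implies the second.

\subsection{\texorpdfstring{$\A^1$}{A1}-contractible surfaces}

From dimension three on, $\A^1$-contractibility does not single out affine space,
by examples of Asok--Doran \cite{ad} and Dubouloz--Fasel \cite{df}. Choudhury and
Roy proved that in dimension two and characteristic zero it does
\cite[Theorem 1.1]{cr}. We prove their theorem in the following form.

\begin{theorem}\label{main theorem}
Let $k$ be a perfect field, for instance any field of characteristic zero, and let
$X$ be a smooth affine $k$-surface. Then $X$ is $\A^1$-contractible if and only if
$X\cong\A^2_k$.
\end{theorem}

As in \cite{cr}, the proof ends with two classical theorems, neither of which
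involves homotopy theory. A smooth affine surface $X$ over an algebraically closed
field is the complement of a simple normal crossing divisor $D$ in a smooth
projective surface $\bar X$. One writes $\bar\kappa(X)=-\infty$ if
$H^0(\bar X,m(K_{\bar X}+D))=0$ for all $m\ge1$.

\begin{theorem}[Fujita, Miyanishi--Sugie, Russell]\label{plane}
Let $X$ be an irreducible smooth affine surface over an algebraically closed field
$k$. If $\Pic(X)=0$, $\sO(X)^*=k^*$ and $\bar\kappa(X)=-\infty$, then
$X\cong\A^2_k$.
\end{theorem}

See \cite{fu79,ms} or \cite[Section 4.1]{mibook} for characteristic zero, and
\cite{ru} for arbitrary characteristic.

\begin{theorem}[{Kambayashi \cite[Theorem 3]{ka}}]\label{forms}
Let $L/k$ be a separable algebraic field extension and $X$ an affine $k$-scheme.
If $X_L\cong\A^2_L$, then $X\cong\A^2_k$.
\end{theorem}

Units and Picard groups are invariants of the $\A^1$-homotopy type. The difficulty
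is to prove $\bar\kappa(X)=-\infty$, because a homotopy in $\mathbf{H}(k)$ need not
come from morphisms $\A^1\times U\to X$. Choudhury and Roy overcome it with the
iterated sheaves $\mathcal{S}^n(X)$ of chain connected components and the ghost
homotopies of Balwe, Hogadi and Sawant \cite{bhs}. They bring a homotopy in
$\mathcal{S}^n(X)$ down to $X$ by induction on $n$, with a case analysis on the
components of Nisnevich coverings at each step
\cite[Proposition 4.7, Theorem 4.9]{cr}.

In later work they run this induction with a dominant morphism in place of a closed
point, and obtain a dominant family of affine lines in any dimension
\cite[Proposition 2.2, Theorem 2.3]{cr2}. This is the work closest to ours, and the
idea of comparing $\mathrm{id}_X$ with a constant map while keeping track of
dominance appears there. Ghost homotopies are also the method of
\cite[Section 4]{cmr}. Dubouloz, Madhavan Vijayalakshmi and {\O}stv{\ae}r give a
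criterion for the plane over perfect fields, and remove the affineness hypothesis
from the theorem in characteristic zero \cite[Theorems 3.11, 3.12]{dmo}. They pose
the case of positive characteristic as an open problem. Theorem \ref{main theorem}
settles it for perfect fields.

Our argument does not analyse homotopies at all. Take the functor of points of $X$
and identify with each other all morphisms $U\to X$ that are nowhere smooth. The
result $\sG_X$ is already a sheaf, and it distinguishes $\mathrm{id}_X$ from a
constant map. So it cannot be $\A^1$-invariant if $X$ is $\A^1$-connected. But a
failure of $\A^1$-invariance for $\sG_X$ is an actual morphism $\A^1\times U\to X$
which is generically smooth and does not factor through $U$. A comparison of pole
orders then gives $\bar\kappa(X)=-\infty$. Testing $\A^1$-connectedness against
$\A^1$-invariant sheaves is standard (see \cite{as,bhs}); what is new here is the
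choice of the sheaf.

\subsection{Organization of the paper}

Section \ref{sheaf section} constructs $\sG_X$. Section \ref{lines section} uses it
to produce affine lines, and Section \ref{plane section} deduces Theorem
\ref{main theorem}. The three formal properties of $\mathbf{H}(k)$ that we need are
collected in the Appendix. In Sections \ref{sheaf section} and \ref{lines section}
the field $k$ is algebraically closed.

\section{First properties of the sheaf \texorpdfstring{$\sG_X$}{G(X)}}
\label{sheaf section}

Let $U,Z\in Sm/k$ with $U$ irreducible. A morphism $f\colon U\to Z$ is
\emph{generically smooth} if its differential $df$ is surjective at some $k$-point.
In that case $df$ is surjective on a dense open subset of $U$.

\begin{lemma}\label{chain}
Let $V\xrightarrow{g}U\xrightarrow{f}Z$ be morphisms in $Sm/k$, with $U$ and $V$
irreducible.
\begin{enumerate}
\item If $f\circ g$ is generically smooth, then so is $f$.
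\item If $f$ is generically smooth and $g$ is \'etale, then $f\circ g$ is
generically smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
Both follow from the chain rule. For (2), note that the image of $g$ is open and
non-empty, so it meets the locus where $df$ is surjective.
\end{proof}

\begin{definition}
Let $X\in Sm/k$ be irreducible of positive dimension. For irreducible $U\in Sm/k$,
let $\sG_X(U)$ be the quotient of $\Hom_k(U,X)$ in which the morphisms that are not
generically smooth, among them the constant ones, are identified to a single
element $*$. Thus
\[
\sG_X(U)=\{\text{generically smooth morphisms }U\to X\}\sqcup\{*\}.
\]
For $U$ with connected components $U_1,\dots,U_r$, put
$\sG_X(U)=\prod_i\sG_X(U_i)$.
\end{definition}

By Lemma \ref{chain}(1), composition with any morphism $V\to U$ respects these
identifications. Hence $\sG_X$ is a presheaf on $Sm/k$, a quotient of the one
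represented by $X$.

\begin{proposition}\label{sheaf}
The presheaf $\sG_X$ is a sheaf for the \'etale topology, and hence for the
Nisnevich topology.
\end{proposition}

\begin{proof}
Let $X_+=X\sqcup\Spec k$. Regard $*$ as the morphism onto the added point, which is
generically smooth because the tangent space there is zero. Then $\sG_X(U)$ is the
set of morphisms $U\to X_+$ that are generically smooth on every component of $U$.
By Lemma \ref{chain}(2), restriction along an \emph{\'etale} morphism is given in
this description by composition. The sheaf condition involves no other
restrictions.

A compatible family of sections on an \'etale covering $\{V_j\to U\}$ is therefore
a compatible family of morphisms $V_j\to X_+$. These glue to a unique morphism
$f\colon U\to X_+$. Every component of $U$ receives a component of some $V_j$, so
$f\in\sG_X(U)$ by Lemma \ref{chain}(1).
\end{proof}

\section{Existence of affine lines in \texorpdfstring{$\A^1$}{A1}-connected varieties}
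\label{lines section}

A presheaf $\sF$ on $Sm/k$ is \emph{$\A^1$-invariant} if, for every $U$, the
projection $pr\colon\A^1\times U\to U$ induces a bijection
$\sF(U)\to\sF(\A^1\times U)$. The next theorem is the main step of the proof.

\begin{theorem}\label{lines}
Let $X\in Sm/k$ be irreducible, $\A^1$-connected and of positive dimension. Then
there are an irreducible $U\in Sm/k$ and a generically smooth morphism
$H\colon\A^1\times U\to X$ that does not factor through $pr$.
\end{theorem}

\begin{proof}
Suppose not. For irreducible $U$, every generically smooth morphism
$\A^1\times U\to X$ then has the form $f\circ pr$, so
$pr^*\colon\sG_X(U)\to\sG_X(\A^1\times U)$ is surjective. It is injective because
$pr$ has a section. Together with Proposition \ref{sheaf}, this shows that $\sG_X$
is an $\A^1$-invariant Nisnevich sheaf. Since $X$ is $\A^1$-connected, the map
\[
\{*\}=\sG_X(\Spec k)\longrightarrow\sG_X(X)
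\]
is surjective (Lemma \ref{formal}(1)). This is absurd, as $\mathrm{id}_X\neq *$.
\end{proof}

\begin{corollary}\label{curve}
Let $X$ be an irreducible $\A^1$-connected smooth affine surface. Then there are an
irreducible smooth curve $C$ and a morphism $\A^1\times C\to X$ that is \'etale at
some point.
\end{corollary}

\begin{proof}
Take $H$ as in Theorem \ref{lines}. It corresponds to a homomorphism
$H^*\colon\sO(X)\to\sO(U)[t]$ whose image is not contained in $\sO(U)$.

We may assume that $\partial_t$ does not vanish on this image. In characteristic
zero this is automatic. In characteristic $p$, let $e\geq0$ be the largest integer
such that the image lies in $\sO(U)[t^{p^e}]$, and write $H(t,u)=H'(t^{p^e},u)$.
Then $H'$ is generically smooth by Lemma \ref{chain}(1), and the image of $(H')^*$
is not contained in $\sO(U)[t^p]=\ker\partial_t$. Replace $H$ by $H'$.

As $\A^1\times U$ is irreducible, it now has a $k$-point $(t_0,u)$ at which $dH$ is
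surjective and $dH(\partial_t)\ne0$. Choose $v\in T_uU$ such that $dH(\partial_t)$
and $dH(v)$ are linearly independent. Let $C\subset U$ be an irreducible smooth
locally closed curve through $u$ tangent to $v$. The restriction of $H$ to
$\A^1\times C$ is \'etale at $(t_0,u)$.
\end{proof}

The passage from such a family to the logarithmic Kodaira dimension goes back to
Iitaka \cite[Chapter 11]{ii}. We write out the computation, which is valid in every
characteristic.

\begin{corollary}\label{kodaira}
An irreducible $\A^1$-connected smooth affine surface $X$ has
$\bar\kappa(X)=-\infty$.
\end{corollary}

\begin{proof}
Let $H\colon\A^1\times C\to X$ be given by Corollary \ref{curve}. It is \'etale on a
dense open set, so we may shrink $C$ and assume that $\Omega^1_C$ has a generator
$\eta$. Let $\xi$ be the generic point of $\{\infty\}\times C$ in
$\mathbb{P}^1\times C$. Its local ring $R$ is a discrete valuation ring with
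uniformiser $s=1/t$.

Suppose that $0\ne\omega\in H^0(\bar X,m(K_{\bar X}+D))$ with $m\ge1$. Then
\[
H^*\omega=h\,(dt\wedge\eta)^{\otimes m}\qquad\text{with }0\neq h\in\sO(C)[t].
\]
Since $dt=-ds/s^2$, this form has a pole of order at least $2m$ at $\xi$.

On the other hand, $\bar X$ is proper, so $H$ induces a morphism
$\Spec R\to\bar X$. Near the image of $\xi$, the sheaf $\sO(K_{\bar X}+D)$ has a
generator $\alpha_1\wedge\alpha_2$, where each $\alpha_i$ is $dx_i$ or $dx_i/x_i$
for a non-zero regular function $x_i$. Write $H^*x_i=s^{a_i}w_i$ with $w_i\in R^*$.
Then $H^*(dx_i)$ is regular at $\xi$, and
\[
H^*(dx_i/x_i)=a_i\,ds/s+dw_i/w_i .
\]
As $ds\wedge ds=0$, the form $H^*(\alpha_1\wedge\alpha_2)$ has at most a simple
pole at $\xi$. So $H^*\omega$ has a pole of order at most $m$, a contradiction.
\end{proof}

\section{Characterisation of the affine plane}\label{plane section}

\begin{proof}[\textbf{Proof of Theorem \ref{main theorem}}]
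The projections $\A^2_k\to\A^1_k\to\Spec k$ are invertible in $\mathbf{H}(k)$, so
$\A^2_k$ is $\A^1$-contractible.

Conversely, let $X$ be $\A^1$-contractible and let $L$ be an algebraic closure of
$k$. By Lemma \ref{formal}(2) and (3), $X_L$ is $\A^1$-contractible and
$\Pic(X_L)=0$. Lemma \ref{formal}(1), applied to the constant sheaf $\{0,1\}$ and
to $\mathbb{G}_m$, shows that $X_L$ is connected, hence irreducible, and that
$\sO(X_L)^*=L^*$. Corollary \ref{kodaira} gives $\bar\kappa(X_L)=-\infty$.
Therefore $X_L\cong\A^2_L$ by Theorem \ref{plane}. Since $k$ is perfect, $L/k$ is
separable, and Theorem \ref{forms} gives $X\cong\A^2_k$.
\end{proof}

The variant \cite[Theorem 5.1]{cr} for complex surfaces, which does not assume
affineness, follows as well.

\begin{corollary}
Let $X$ be an $\A^1$-connected smooth complex surface such that $X(\mathbb{C})$ is
contractible. Then $X\cong\A^2_{\mathbb{C}}$. This applies in particular when $X$
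is $\A^1$-contractible.
\end{corollary}

\begin{proof}
By Fujita \cite[\S\S1--2]{fu82}, a topologically contractible smooth surface is
affine, with trivial Picard group and constant units. Apply Corollary \ref{kodaira}
and Theorem \ref{plane}. The last assertion holds because taking complex points
turns $\A^1$-contractibility into contractibility \cite[Lemma 2.5]{ad}.
\end{proof}

\begin{remark}
Perfectness is used only in the last sentence of the proof of Theorem
\ref{main theorem}. Over an imperfect field, the proof shows that an
$\A^1$-contractible smooth affine surface becomes the plane over the algebraic
closure. We do not decide whether such a form of the plane must be trivial.
\end{remark}

\section{Appendix}

Let $k$ be any field. To obtain $\mathbf{H}(k)$, give the simplicial presheaves on
$Sm/k$ the projective model structure, localise at the Nisnevich hypercovers and
the projections $\A^1\times U\to U$, and pass to the homotopy category.
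Representable presheaves are cofibrant. The fibrant objects are the presheaves of
Kan complexes that satisfy descent for Nisnevich hypercovers and send the
projections to weak equivalences. The following facts are due to Morel and
Voevodsky.

\begin{lemma}\label{formal}
Let $X\in Sm/k$.
\begin{enumerate}
\item If $X$ is $\A^1$-connected and $\sF$ is an $\A^1$-invariant Nisnevich sheaf
of sets, then $\sF(\Spec k)\to\sF(X)$ is surjective.
\item If $X$ is $\A^1$-contractible, then $X_L$ is $\A^1$-contractible over $L$ for
every field extension $L/k$.
\item If $X$ is $\A^1$-contractible, then $\Pic(X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Viewed as a discrete simplicial presheaf, $\sF$ is fibrant, so
$\Hom_{\mathbf{H}(k)}(U,\sF)=\sF(U)$ for all $U$. An element of $\sF(X)$, that is, a
morphism $X\to\sF$, therefore factors through the presheaf
$\Hom_{\mathbf{H}(k)}(-,X)$. Since $\sF$ is a sheaf, it factors through
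$\pi_0^{\A^1}(X)=\Spec k$.

(2) Base change is a left Quillen functor taking $X$ to $X_L$, and such a functor
preserves weak equivalences between cofibrant objects. See \cite[\S3]{mv}, or
\cite[Proposition 1.7]{dmo} for this formulation.

(3) There is a natural bijection
$\Pic(U)\cong\Hom_{\mathbf{H}(k)}(U,B\mathbb{G}_m)$ for $U\in Sm/k$
\cite[\S4, Proposition 3.8]{mv}. Hence $\Pic(X)\cong\Pic(\Spec k)=0$.
\end{proof}

\end{document}
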